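\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\renewcommand{\thetable}{\Roman{table}}
\renewcommand{\refname}{5.\quad References}
\newcommand{\GeV}{\ {\rm GeV}}
\newcommand{\MeV}{\ {\rm MeV}}
\begin{document}

\begin{center}
{\bf TOP QUARK MASS LIMITS FROM ELECTROWEAK AND FLAVOR MEASUREMENTS}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
ABSTRACT
\end{center}
\begin{quote}
Virtual effects of the top quark determine its mass even when the Higgs boson
mass and the new-physics parameters $S$, $T$, $U$ are unknown. A joint fit to
electroweak data, neutral meson mixing and $B_s\to\mu^+\mu^-$ gives
$m_t=167.3\pm4.3$ GeV with $S$, $T$, $U$ free. The best earlier value that
applies in this case has an error of 7.8 GeV. With only $M_H$ free the fit
gives $m_t=169.0\pm3.9$ GeV and $M_H<155$ GeV, and in the standard model with
the measured $M_H$ it gives $m_t=173.0\pm1.4$ GeV. In all three cases
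$m_t<176$ GeV. Limits are at 95\% confidence.
\end{quote}

\section*{1.\quad Introduction}

Radiative corrections provide a measurement of the top quark mass which can be
compared with the direct one. Rosner \cite{Rosner} used them to obtain
$m_t<200$ GeV at 90\% confidence for any $M_H<1$ TeV. He stressed that a change
in $M_H$ can be compensated by a change in $m_t$. The latest global fit gives
$m_t=173.6\pm1.5$ GeV \cite{Gfitter}, but it takes $M_H$ from experiment and
allows no new contribution to the parameters $S$, $T$, $U$ of Ref.~\cite{PT}.
Without these assumptions the old degeneracy returns. With $M_H$ free the final
LEP analysis found $178^{+11}_{-8}$ GeV \cite{LEP}, and we shall see that
present electroweak data still leave an error of about 8 GeV. With $T$ free
they say very little about $m_t$.

Flavor-changing amplitudes do not share this degeneracy. Giudice, Paradisi and
Strumia \cite{GPS} extracted $m_t=173.4\pm7.8$ GeV from them, and suggested an
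eventual joint fit with electroweak data. Theirs is the closest earlier work,
and the most precise value we know that survives when $S$, $T$, $U$ are free. A
later determination used $B$ mixing alone \cite{KLR}. One obstacle to this
method is $|V_{cb}|$, whose inclusive and exclusive values disagree.

In this paper we carry out the joint fit. The quark mixing factor is obtained
mainly from $\epsilon_K$ and the $B$ mass differences, an idea due to Blanke,
Buras and Venturini \cite{BB}. We arrange this step so that the whole top quark
box coefficient cancels, including its QCD matching error. We also use the new
LHCb measurement of $B_s\to\mu^+\mu^-$ \cite{LHCb}. Every fit below is a linear
least-squares problem in published inputs, solved in closed form.

\section*{2.\quad Top quark loops and radiative corrections}

We assume three families with a unitary mixing matrix. New physics is allowed
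only through $S$, $T$, $U$. We expand about nominal values, using
\begin{equation}
t=100\ln\frac{m_t}{172.6\GeV},\qquad
L=\ln\frac{M_H}{125.13\GeV},\qquad
u=100\ln\frac{K}{(0.0420)^2},
\end{equation}
where $m_t$ is the pole mass and $K\equiv|V_{tb}V_{ts}|^2$. With the three-loop
conversion used in Ref.~\cite{BGS}, the nominal $\overline{\rm MS}$ mass is
$\bar m_t=163.0$ GeV. The ratio of the two masses may be taken as constant over
the range of interest.

\medskip\noindent{\it $W$ and $Z$ observables.}
We take $M_Z=91.1879(20)$ GeV, $\alpha_s(M_Z)=0.1177(9)$ and
$\Delta\alpha^{(5)}_{\rm had}=0.02758(10)$ from Ref.~\cite{Gfitter}. We then
expand Eqs.~(6)--(8) of Ref.~\cite{ACFW} and Eqs.~(2.9) and (3.6) of
Ref.~\cite{DFGRU}, which contain the full two-loop corrections. With
$\bar x\equiv\sin^2\theta^\ell_{\rm eff}$ and $h\equiv L+0.15L^2$, the result is
\begin{equation}
\begin{aligned}
M_W/{\rm MeV}&=80356.4+10.32\,t-57.7\,h, &
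10^5\,\bar x&=23150.2-5.11\,t+46.1\,h,\\
\Gamma_Z/{\rm MeV}&=2494.2+0.390\,t-2.30\,h, &
10^5R_b&=21588-5.81\,t+2.2\,h .
\end{aligned}
\label{ew}
\end{equation}
The variable $h$ absorbs the curvature of $M_W$ in $L$. For $|t|\le3$ and
$|L|\le0.5$ the omitted terms are below a fifth of the experimental errors.

Now let $S$, $T$, $U$ be free. Of these four observables, $U$ changes only
$M_W$. At fixed $\bar x$ the width $\Gamma_Z$ is proportional to $1+\alpha T$,
and at fixed $T$ the parameter $S$ shifts $\bar x$. These three observables can
therefore be fitted for any $m_t$, and only $R_b$ constrains it. The dependence
of $R_b$ and $\bar x$ on $\Delta\alpha$ in Ref.~\cite{DFGRU} gives
$\partial R_b/\partial\bar x=0.035$, so at fixed $\bar x$
\begin{equation}
10^5R_b=21588-5.63\,t .
\label{rb}
\end{equation}

\medskip\noindent{\it $B$ mesons.}
Flavor-changing amplitudes begin at one loop, where they depend on $G_F$ and
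the measured $M_W$ but not on $M_H$, $S$, $T$ or $U$. The Higgs mass enters at
two loops. The other three give relative corrections of order $\alpha S$,
$\alpha T$, $\alpha U$, up to logarithms. The $W$ and $Z$ data hold these
products to a few parts in $10^3$ over the range of $m_t$ found below. We
neglect both effects against errors of 4 to 8\%.

With $x=\bar m_t^2/M_W^2$, the $B_s$ mass difference is \cite{IL,DKLR}
\begin{equation}
\Delta M_s=\frac{G_F^2M_W^2M_{B_s}}{6\pi^2}\,f^2B\;P,\qquad
P\equiv K\,\hat\eta_B\,F(x),
\label{dms}
\end{equation}
\begin{equation}
F(x)=\frac{4x-11x^2+x^3}{4(1-x)^2}-\frac{3x^3\ln x}{2(1-x)^3}.
\end{equation}
Here $f^2B\equiv f_{B_s}^2B_1(m_b)$ is the hadronic matrix element and
$\hat\eta_B=0.84$ is the QCD factor. At the nominal point $x=4.114$, $F=2.3117$
and $d\ln F/d\ln\bar m_t=1.53$. With the usual SU(3)-breaking factor $\xi$, the
ratio of mass differences gives
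\begin{equation}
r\equiv\left|\frac{V_{td}}{V_{ts}}\right|
=\xi\left(\frac{\Delta M_d\,M_{B_s}}{\Delta M_s\,M_{B_d}}\right)^{1/2}.
\label{r}
\end{equation}
For the leptonic decay we use the calculation of Ref.~\cite{Bobeth}, in the
form of Eqs.~(115) and (116) of Ref.~\cite{Buras26}:
\begin{equation}
{\cal B}(B_s\to\mu^+\mu^-)=(3.78\pm0.06)\times10^{-9}\,
\frac{K}{(0.0418)^2}\left(\frac{\bar m_t}{162.83\GeV}\right)^{3.02}.
\label{bmm}
\end{equation}

\medskip\noindent{\it Kaons.}
The factor $K$ cancels between Eqs.~(\ref{dms}) and (\ref{bmm})
\cite{Buras03,GPS}, but so does half of the dependence on $m_t$. It is better
to find $K$ separately. Let $\lambda_i=V_{is}^*V_{id}$ and
$\phi=\arg(-\lambda_u/\lambda_t)$. The imaginary part of the $\Delta S=2$
Lagrangian of Ref.~\cite{BGS} gives
\begin{equation}
|\epsilon_K|=N|\lambda_t|\sin\phi\,
\bigl[\,|\lambda_t|\cos\phi\;\eta_{tt}\tilde F+b\,\bigr],\qquad
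N=\frac{\kappa_\epsilon\hat B_KG_F^2f_K^2M_KM_W^2}{6\sqrt2\pi^2\Delta M_K}.
\label{eps}
\end{equation}
With $x_c=\bar m_c^2/M_W^2$, the charm term is $b=|\lambda_u|\eta_{ut}G$, where
\begin{equation}
G=x_c\left[\ln\frac{x}{x_c}-1-\frac{3x}{4(1-x)}
-\frac{3x^2\ln x}{4(1-x)^2}\right],
\end{equation}
and $\tilde F=F-2G-x_c$. Nominally $G=1.968\times10^{-3}$,
$d\ln G/d\ln\bar m_t=0.14$ and $\tilde F=0.9982F$.

The phase $\phi$ follows from the measured angle $\beta$. Orthogonality of the
$c$ and $t$ rows of the mixing matrix reads
$|V_{cb}V_{tb}|=|V_{cd}V_{td}|e^{i\beta}+|V_{cs}V_{ts}|e^{-i\beta_s}$. Its
imaginary and real parts give
\begin{equation}
\sin\beta_s=r\left|\frac{V_{cd}}{V_{cs}}\right|\sin\beta,\qquad
\frac{\sqrt K}{|V_{cb}|}=
\frac{|V_{tb}|^2}{|V_{cs}|\cos\beta_s+r|V_{cd}|\cos\beta}.
\label{ckm}
\end{equation}
Since $\beta+\beta_s=\arg(\lambda_c/\lambda_t)$, we have
$\phi=\beta+\beta_s-\arg(-\lambda_c/\lambda_u)$. The last angle is
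$0.04^\circ$. We set $|V_{tb}|^2=0.9982$; a 5\% change in $|V_{cb}|$ would alter
this by only $2\times10^{-4}$.

QCD does not distinguish the external flavors above the $b$ threshold. The top
quark boxes for $K$ and $B$ mixing therefore have the same Wilson coefficient
there, and $R\equiv\eta_{tt}/\hat\eta_B$ involves only the evolution at lower
scales. Dividing the next-to-leading-order expressions of Ref.~\cite{BJW} gives
\begin{equation}
R=\frac{\alpha_c^{\,6/27-6/25}\,\alpha_b^{\,6/25-6/23}}{1.519}
\left[1+\frac{\alpha_c}{4\pi}(J_4-J_3)+\frac{\alpha_b}{4\pi}(J_5-J_4)\right]
=0.6866 .
\end{equation}
Here $\alpha_c=0.385$ and $\alpha_b=0.225$ are the values of $\alpha_s$ at the
two thresholds, and $J_{3,4,5}=1.895$, 1.792, 1.627. The factor 1.519 converts
$B_1(m_b)$ to the scale-invariant bag parameter \cite{DKLR}. The correction in
the bracket is 0.6\%, and we assign $R$ an error of 1\%.

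Now substitute $|\lambda_t|=rK/|V_{tb}|^2$ in Eq.~(\ref{eps}). The two factors
0.9982 cancel in the first term of the bracket, which becomes $rRP\cos\phi$.
But $P$ is measured by $\Delta M_s$. The equation is then linear in $K$:
\begin{equation}
K=\frac{|V_{tb}|^2\,|\epsilon_K|}{N\,r\sin\phi\,(a+b)},\qquad
a\equiv rRP\cos\phi .
\label{K}
\end{equation}
Neither $F(x)$ nor its QCD matching correction appears. The top mass survives
only in the slowly varying term $b$.

Ref.~\cite{BGS} quotes $\eta_{tt}=0.55(1\pm0.042)$, the midpoint of a wide scale
variation, whereas $\hat\eta_B=0.84$ corresponds to $\eta_{tt}=0.577$. If the
values 0.55 and 0.84 were used together, $K$ would come out about 3\% too high.
We give the full 4.2\% error to the coefficient common to both systems. It
affects Eq.~(\ref{dms}) but drops out of Eq.~(\ref{K}).

\section*{3.\quad Observables and fits}

The auxiliary inputs are listed in Table I and the fitted observables in
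Table II. Theoretical errors are treated as Gaussian, as in Ref.~\cite{Gfitter}.

\begin{table}[t]
\caption{Inputs to the flavor relations.}
\begin{center}\small
\begin{tabular}{|l c|}\hline
Quantities & Reference\\ \hline\hline
$f^2B=0.0452(14)\GeV^2$,\quad $\xi=1.200(6)$ & \cite{DKLR}\\
$\kappa_\epsilon=0.94(2)$,\quad $\eta_{ut}=0.402(5)$ & \cite{BGS}\\
$\hat B_K=0.7627(60)$ & \cite{GJK}\\
$\beta=22.62(45)^\circ$ & \cite{beta}\\
$\bar m_c=1.273(3)\GeV$ & \cite{Gfitter}\\
$|\epsilon_K|=2.228(11)\times10^{-3}$,\quad
$\Delta M_K=3.484(6)\times10^{-15}\GeV$,\quad $f_K=155.7(3)\MeV$ & \cite{PDG}\\
$\Delta M_d=0.5069(19)\ {\rm ps}^{-1}$,\quad
$(M_K,M_{B_d},M_{B_s})=(0.49761,\ 5.27972,\ 5.36693)\GeV$ & \cite{PDG}\\
$|\lambda_u|=0.2192$,\quad $|V_{cd}|=0.2249$,\quad $|V_{cs}|=0.9735$
& \cite{PDG}\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[t]
\caption{Observables included in the fits. Errors in the last column include
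theoretical and parametric contributions.}
\begin{center}\small
\begin{tabular}{|l c c c c|}\hline
Quantity & Reference & Experimental value & Nominal theory$^{a)}$
& Residual$^{b)}$\\ \hline\hline
$10^3K$ from $\epsilon_K$ & Eq.~(\ref{K}) & $1.764\pm0.069$ & 1.764
& $0.00\pm3.94$\\
$\Delta M_s$ (ps$^{-1}$) & \cite{PDG} & $17.765\pm0.006$ & 18.731
& $-5.29\pm5.22$\\
$10^9{\cal B}(B_s\to\mu^+\mu^-)$ & \cite{LHCb,CMSATLAS} & $3.37\pm0.245$
& 3.828 & $-12.75\pm7.69$\\
$10^6|V_{cb}|^2$ & \cite{PDG}$^{c)}$ & $(41.1\pm1.2)^2$ & $(42.74)^2$
& $-7.82\pm5.84$\\ \hline
$M_W$ (MeV) & \cite{Gfitter}$^{d)}$ & $80362.5\pm7.7$ & 80356.4
& $6.1\pm9.24$\\
$10^5\bar x$ & \cite{Gfitter}$^{e)}$ & $23149.6\pm12.7$ & 23150.2
& $-0.6\pm13.96$\\
$\Gamma_Z$ (MeV) & \cite{Gfitter} & $2495.5\pm2.3$ & 2494.2 & $1.3\pm2.41$\\
$10^5R_b$ & \cite{Gfitter} & $21629\pm66$ & 21588 & $41\pm66.8$\\ \hline
\end{tabular}
\end{center}
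{\small
$^{a)}$For $t=h=u=0$ and no new physics.\\
$^{b)}$Upper block: $y_i=100\ln({\rm expt.}/{\rm theory})$. Lower block:
expt.\ $-$ theory.\\
$^{c)}$Error enlarged for the disagreement between inclusive and exclusive
decays.\\
$^{d)}$Average without the 2022 CDF value.\\
$^{e)}$Mean of $0.23150(16)$ (LEP and SLD) and $0.23149(21)$ (hadron
colliders).}
\end{table}

\medskip\noindent{\it The mixing factor.}
The relations of Sec.~2 give
\begin{equation}
\begin{gathered}
P=3.249\times10^{-3},\quad r=0.2044,\quad \beta_s=1.04^\circ,\quad
\phi=23.62^\circ,\quad \sqrt K/|V_{cb}|=0.9827,\\
N=2.604\times10^4,\quad a=4.177\times10^{-4},\quad b=1.735\times10^{-4}.
\end{gathered}
\end{equation}
Hence $K=1.764\times10^{-3}$ at $t=0$, which is the reason for our nominal
value. With $w=a/(a+b)=0.707$, the variation of Eq.~(\ref{K}) is
\begin{equation}
\begin{split}
\delta\ln K={}&w\,\delta\ln(f^2B)-\delta\ln(N/|\epsilon_K|)
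-(1+w)\,\delta\ln r\\
&-(\cot\phi-w\tan\phi)\,\delta\phi-w\,\delta\ln R-(1-w)\,\delta\ln b .
\end{split}
\label{dK}
\end{equation}
The six terms contribute 2.19, 2.56, 0.90, 1.62, 0.71 and 0.44\%, for a total of
3.94\%. We have included an extra 1\% in $N$ for omitted power and electroweak
corrections, and have taken an error of 1.5\% for $b$. The last term also shows
that Eq.~(\ref{K}) measures the combination $u+0.14(1-w)t=u+0.04t$.

\medskip\noindent{\it The leptonic decay.}
In units of $10^{-9}$ the measured branching ratios are $3.25\pm0.28$
\cite{LHCb}, $3.83\pm0.43$ and $2.8\pm0.75$ \cite{CMSATLAS}, with errors
symmetrized. We treat 3.7\%, nearly the whole LHCb systematic error, as a common
normalization. The independent errors are then 0.26, 0.41 and 0.74, and the
mean is $3.37\pm0.21\pm0.125$. We raise the error of Eq.~(\ref{bmm}) to 2.5\% to
allow for $f_{B_s}^2$, the lifetime and QED corrections. The 1.1\% error of
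$f_{B_s}^2$ is treated as common with $f^2B$.

\medskip\noindent{\it The flavor fit.}
The four residuals $y_i$ have expectation values and covariance
\begin{equation}
\langle y\rangle=u\begin{pmatrix}1\\1\\1\\1\end{pmatrix}
+t\begin{pmatrix}0.04\\1.53\\3.02\\0\end{pmatrix},\qquad
C=\begin{pmatrix}15.5&-6.8&-0.9&0\\-6.8&27.3&1.2&0\\
-0.9&1.2&59.1&0\\0&0&0&34.1\end{pmatrix}.
\end{equation}
For example, the 3.1\% error of $f^2B$ gives $C_{12}=-w(3.1)^2$ and
$C_{22}=3.1^2+4.2^2$. Inverting $C$, we find
\begin{equation}
\chi^2_{\rm fl}=0.1963u^2+2(0.1450)ut+0.2482t^2+2(0.7576u+0.9697t)+5.62 .
\end{equation}
The minimum is 1.5 for two degrees of freedom. It lies at
\begin{equation}
t=-0.246\,y_1+0.132\,y_2+0.267\,y_3-0.154\,y_4=-2.9\pm2.7 ,
\label{weights}
\end{equation}
or $m_t=167.7\pm4.5$ GeV. Minimizing over $u$ alone leaves
\begin{equation}
\chi^2_{\rm fl}=0.1410\,t^2+2(0.410)\,t+{\rm const}.
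\label{chifl}
\end{equation}

\begin{table}[t]
\caption{The flavor fit with different information on quark mixing. The values
of $|V_{cb}|$ are from Ref.~\cite{PDG}.}
\begin{center}\small
\begin{tabular}{|c l c c|}\hline
Eq.~(\ref{K}) used & $10^3|V_{cb}|$ from decays & $m_t$ (GeV)
& $\chi^2$/d.o.f.\\ \hline\hline
yes & $41.1\pm1.2$ (adopted) & $167.7\pm4.5$ & 1.5/2\\
no & $41.1\pm1.2$ & $170.5\pm5.4$ & 0.5/1\\
yes & not used & $165.5\pm4.7$ & 0.0/1\\
no & not used & $164\pm10$ & ---\\
yes & $42.2\pm0.5$ (inclusive) & $167.5\pm3.9$ & 0.5/2\\
yes & $39.8\pm0.6$ (exclusive) & $173.9\pm4.2$ & 10.2/2\\ \hline
\end{tabular}
\end{center}
\end{table}

Table III shows where the precision comes from. Newer $B$ physics inputs bring
the error from the 7.8 GeV of Ref.~\cite{GPS} to 5.4 GeV, and Eq.~(\ref{K})
reduces it to 4.5 GeV. That equation also makes semileptonic $B$ decays almost
unnecessary. Without them the error is 4.7 GeV, where the ratio of
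Eqs.~(\ref{bmm}) and (\ref{dms}) would give 10 GeV.

\medskip\noindent{\it The electroweak fit.}
In the units of Table II, the theoretical errors of $(M_W,\bar x,\Gamma_Z,R_b)$
are about $(4.0,\,4.3,\,0.5,\,10)$ \cite{Gfitter}. Raising each input by one
standard deviation shifts the predictions by
\begin{equation}
\begin{aligned}
M_Z:&\quad(2.52,\,-1.44,\,0.20,\,0.0),\\
\Delta\alpha:&\quad(-1.81,\,3.49,\,-0.10,\,0.1),\\
\alpha_s:&\quad(-0.60,\,0.30,\,0.45,\,-1.0).
\end{aligned}
\end{equation}
These give the total errors in Table II and a correlation of $-0.078$ between
$M_W$ and $\bar x$. The other correlations are below 0.02 and are dropped.
Eq.~(\ref{ew}) then yields
\begin{equation}
\chi^2_{\rm ew}=1.3595\,t^2-2(7.922)\,th+47.88\,h^2-2(0.769\,t-4.593\,h)
+{\rm const}.
\label{chiew}
\end{equation}

This expression can be tested against the full fit of Ref.~\cite{Gfitter}. At
$h=0$ it gives $m_t=173.6\pm1.48$ GeV, compared with their $173.6\pm1.5$ GeV.
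With the direct value $m_t=172.52\pm0.60$ GeV imposed it gives
$M_H=113^{+19}_{-17}$ GeV, compared with their $112^{+19}_{-17}$ GeV.

When $h$ is free, Eq.~(\ref{chiew}) reduces to $0.0488t^2-2(0.009)t$. This
corresponds to $m_t\simeq173\pm8$ GeV, and the accompanying 95\% limit on $M_H$
is roughly 350 GeV. The correlation between $t$ and $h$ is 0.98, which is the
present form of the degeneracy seen in Ref.~\cite{Rosner}. When $S$, $T$, $U$
are free, Eq.~(\ref{rb}) gives only $0.0071t^2+2(0.052)t$, an error of about
20 GeV.

\medskip\noindent{\it The joint fits.}
We add Eq.~(\ref{chifl}) to the electroweak $\chi^2$ for each of the three
hypotheses. Each sum has the form $At^2-2Dt+{\rm const}$, so that
$t=D/A\pm A^{-1/2}$. The one-sided 95\% limit is $D/A+1.645A^{-1/2}$. The results
are given in Table IV.

\begin{table}[t]
\caption{The top quark mass from virtual effects. Masses are in GeV.}
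\begin{center}\small
\begin{tabular}{|l c c c c c|}\hline
Hypothesis & $A$ & $D$ & $m_t$ & 95\% limit & Earlier value\\ \hline\hline
$S,T,U$ free & 0.1481 & $-0.462$ & $167.3\pm4.3$ & 174.6
& $173.4\pm7.8$ \cite{GPS}\\
$M_H$ free & 0.1898 & $-0.401$ & $169.0\pm3.9$ & 175.5
& $178^{+11}_{-8}$ \cite{LEP}; $173.4\pm7.8$ \cite{GPS}\\
Standard model & 1.5005 & $0.359$ & $173.0\pm1.4$ & 175.4
& $173.6\pm1.5$ \cite{Gfitter}\\ \hline
\end{tabular}
\end{center}
\end{table}

For the second hypothesis we may eliminate $t$ instead of $h$. This leaves
$6.06h^2+2(2.70)h$, so that $h=-0.445\pm0.406$. The minimum is near
$M_H=77$ GeV, 1.1 standard deviations below the observed mass, and
\begin{equation}
M_H<155\GeV\qquad(95\%\ {\rm c.l.}).
\end{equation}
No direct measurement of either $m_t$ or $M_H$ constrains this fit.

\medskip\noindent{\it Dependence on the inputs.}
The first value in Table IV lies 1.2 standard deviations below the direct
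measurement, and its upper limit benefits from this. Had the two coincided, the
limit would be 180 GeV. The size of the error is thus the better measure of the
improvement.

The effect of changing a flavor input follows from Eqs.~(\ref{dK}) and
(\ref{weights}). Lowering the common QCD coefficient until $\eta_{tt}=0.55$
raises the flavor value of $m_t$ by 1.1 GeV. A 1\% increase in $f^2B$ lowers it
by 0.5 GeV. Two of the lattice results in the average for $f^2B$ differ by 15\%
\cite{DKLR}. If the error of that average is doubled, with the weights
unchanged, the error of 4.5 GeV becomes 5.2 GeV. Using only the exclusive value
of $|V_{cb}|$ raises $m_t$ by 6 GeV, but gives a poor fit (Table III).

On the electroweak side, the lattice value
$\Delta\alpha^{(5)}_{\rm had}=0.02782$ \cite{Mainz} would move the three rows of
Table IV by 0, $-0.6$ and $+0.8$ GeV at fixed errors. As in Ref.~\cite{Gfitter},
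the new three-loop correction of about 3 MeV to $M_W$ \cite{DFGU} is left within
the 4 MeV theoretical error. It corresponds to 0.4 GeV in the last row.

\section*{4.\quad Conclusions}

Virtual effects alone give $m_t=167.3\pm4.3$ GeV when $S$, $T$ and $U$ are all
free, and $169.0\pm3.9$ GeV when only $M_H$ is free. These errors are smaller
by factors of 1.8 and 2.0 than the best earlier one known to us. The limit of
200 GeV in Ref.~\cite{Rosner} becomes 176 GeV, and it no longer requires an
assumption about $T$. Flavor data also break the degeneracy between $m_t$ and
$M_H$, giving $M_H<155$ GeV.

In the standard model with the measured Higgs mass the gain is small, from 1.48
to 1.41 GeV. We have not improved the present bounds on $S$, and none of these
determinations approaches the precision of the direct measurement. They would
be affected by new flavor-changing interactions. The measurement of
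$B_s\to\mu^+\mu^-$ accounts for over half of the variance in
Eq.~(\ref{weights}), so a better value of this rate would do most to sharpen
the result.

\begin{thebibliography}{99}
\bibitem{Rosner} J. L. Rosner, ``Electroweak measurements and top quark mass
limits,'' report EFI 92-58, DPF 92 Meeting, November 1992.
\bibitem{Gfitter} Y. Fischer {\it et al.} (Gfitter Group), arXiv:2607.09861.
\bibitem{PT} M. E. Peskin and T. Takeuchi, Phys.\ Rev.\ Lett.\ {\bf 65}, 964
(1990); Phys.\ Rev.\ D {\bf 46}, 381 (1992).
\bibitem{LEP} ALEPH, DELPHI, L3 and OPAL Collaborations and the LEP Electroweak
Working Group, Phys.\ Rep.\ {\bf 532}, 119 (2013).
\bibitem{GPS} G. F. Giudice, P. Paradisi and A. Strumia, arXiv:1508.05332.
\bibitem{KLR} D. King, A. Lenz and T. Rauh, arXiv:1904.00940.
\bibitem{BB} M. Blanke and A. J. Buras, arXiv:1602.04020; A. J. Buras and
E. Venturini, arXiv:2203.11960.
\bibitem{LHCb} LHCb Collaboration, arXiv:2611.00230.
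\bibitem{BGS} J. Brod, M. Gorbahn and E. Stamou, arXiv:1911.06822.
\bibitem{ACFW} M. Awramik, M. Czakon, A. Freitas and G. Weiglein,
arXiv:hep-ph/0311148 (latest version).
\bibitem{DFGRU} I. Dubovyk, A. Freitas, J. Gluza, T. Riemann and J. Usovitsch,
arXiv:1906.08815.
\bibitem{IL} T. Inami and C. S. Lim, Prog.\ Theor.\ Phys.\ {\bf 65}, 297 (1981).
\bibitem{DKLR} L. Di Luzio, M. Kirk, A. Lenz and T. Rauh, arXiv:1909.11087.
\bibitem{Bobeth} C. Bobeth {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 112}, 101801
(2014).
\bibitem{Buras26} A. J. Buras, arXiv:2601.03722.
\bibitem{Buras03} A. J. Buras, Phys.\ Lett.\ B {\bf 566}, 115 (2003).
\bibitem{BJW} A. J. Buras, M. Jamin and P. H. Weisz, Nucl.\ Phys.\ B {\bf 347},
491 (1990); G. Buchalla, A. J. Buras and M. E. Lautenbacher, Rev.\ Mod.\ Phys.\
{\bf 68}, 1125 (1996).
\bibitem{GJK} M. Gorbahn, S. J\"ager and S. Kvedarait\.e, arXiv:2411.19861.
\bibitem{beta} HFLAV average, as quoted by M. Blanke, A. J. Buras, C. Lazzeroni
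and J. C. Swallow, arXiv:2607.19055.
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D
{\bf 110}, 030001 (2024).
\bibitem{CMSATLAS} CMS Collaboration, Phys.\ Lett.\ B {\bf 842}, 137955 (2023);
ATLAS Collaboration, JHEP {\bf 04}, 098 (2019).
\bibitem{Mainz} A. Conigli {\it et al.}, arXiv:2607.03370.
\bibitem{DFGU} I. Dubovyk, A. Freitas, J. Gluza and J. Usovitsch,
arXiv:2603.06571.
\end{thebibliography}

\end{document}
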